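# Exact Phase Diagram of a Single Semi-stiff Polymer Chain in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the lattice polymer with nearest neighbor attraction and stiffness $x$ which Bastolla and Grassberger studied numerically in three dimensions. We prove that its free energy on $\mathbb Z^d$ approaches an explicit function as $d\to\infty$, uniformly in the stiffness. The limit has a coil, a molten globule and a frozen phase. Its freezing line is first order and meets the $\theta$-line at a triple point, beyond which the coil freezes directly. We also expand in $1/d$ the temperature at which the second virial coefficient vanishes. Stiffness first enters in the third term, and we prove that for long chains it raises this temperature. Both the mean field and the Bethe approximation miss this effect. The results are asymptotic in $d$ and do not settle the case $d=3$.

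Keywords: Polymers, Self-avoiding Walks, Collapse, Freezing

## 1 Introduction

A self-avoiding walk which gains energy from contacts and loses energy at bends is the simplest model in which a polymer can both collapse and crystallize. Doniach, Garel and Orland [1] treated it in mean field theory, building on Flory's model of melting [2]. They found a collapse temperature $T_\theta$ independent of stiffness, and a freezing temperature $T_F$ which saturates below $T_\theta$. The simulations of Bastolla and Grassberger [3] gave a different picture. There $T_\theta$ increases with $x$, $T_F$ shows no sign of saturating, and the two lines meet near $x=13$. Such a meeting had been conjectured in [1], and it was also seen in [4].

The later theory has remained approximate. The closest work to ours is the Bethe approximation of Lise, Maritan and Pelizzola [5], which has a triple point and an unbounded $T_F$. Its $\theta$-line, however, is again independent of stiffness. A more recent mean field treatment is [6]. Zhu, Diamant and Andelman [7] still describe the effect of stiffness on $T_\theta$ as an open question, and they find numerically that its sign depends on the range of the attraction.

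These approximations are uncontrolled. Flory's perfectly frozen state is not exact in finite dimension [8], and on the square lattice his first order transition is predicted to become continuous [9]. Rigorous phase diagrams have mostly been obtained for directed or prudent walks [10]. We know of no proof that any of the competing approximations describes semi-stiff chains in the limit of large coordination number.

We determine this limit here. The resulting formula is the one which [2,5] suggest, and it differs from that of [1]. The new points are the proof, which has to exclude all inhomogeneous and partially ordered states, and the calculation of the leading effect of stiffness on the $\theta$-line.

Section 2 defines the model and derives its free energy from matching upper and lower bounds. Section 3 treats the collapse and section 4 the freezing transition. Section 5 compares the results with the simulations and states what remains unproved.

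## 2 The Model and the Method

A chain is a self-avoiding walk $\omega=(\omega_0=0,\dots,\omega_N)$ on $\mathbb Z^d$. Let $m(\omega)$ be its number of non-bonded nearest neighbor pairs (contacts), and $t(\omega)$ its number of bends. A contact has energy $-1$ and a bend has energy $x\ge0$, so that

$$Z_N=\sum_\omega W(\omega),\qquad W(\omega)=e^{\beta m(\omega)}w^{t(\omega)},\qquad \beta=1/T,\quad w=e^{-x/T}.$$

Let $f^+$ and $f^-$ be the upper and lower limits of $N^{-1}\ln Z_N$. We write $q=2d$, and $a$ always runs over the $q$ unit vectors. The natural variables are

$$b=d\beta,\qquad u=qw,\qquad A=\ln(1+u).$$

Define

$$\psi(\rho)=-\int_0^1\ln(1-\tau\rho)\,d\tau=\sum_{k\ge1}\frac{\rho^k}{k(k+1)},\qquad G(b)=\max_{0\le\rho\le1}\,[\,b\rho-\psi(\rho)\,].$$

Notice that $\psi(1)=1$ and $0\le G(b)\le b$.

**Theorem 1.** *Put*

$$F(b,u)=\max\{\,b,\ \ln(1+u)+G(b)\,\}.\tag{1}$$

*For every $b_0<\infty$, both $f^+-F$ and $f^--F$ tend to zero as $d\to\infty$, uniformly in $0\le b\le b_0$ and $0<w\le1$.*

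Fix $\delta\in(0,1/4)$. A chain which fills a cube line by line has $o(N)$ bends and $(d-1)N-o(N)$ contacts. Hence

$$f^-\ge b(1-1/d).\tag{2}$$

For $u<\delta$ we have $F\le b+\delta$, so (2) is the required lower bound up to an error $\delta+o(1)$. The upper bound for $u<\delta$ follows from that for $u=\delta$, because $Z_N$ increases with $w$. We therefore assume $u\ge\delta$ and $d$ large, and we let $\delta\to0$ at the end.

### Upper bound

We compare $W$ with the probability of a growth process in which pieces of the chain are placed in random order. This device comes from Radhakrishnan's proof of Brégman's theorem [11]; see also [12]. A stiff chain needs whole line segments to be empty, so we must first control correlations along lines. This is done in two lemmas. The first uses sampling in the manner of Sapozhenko [13]. The second uses the energy increment argument of [14], with test functions resembling the dual functions of [15].

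In this part $o(N)$ means that the ratio to $N$ vanishes when first $N$ and then $d$ tend to infinity, uniformly in $b$, $u$ and $\omega$. Let $S=\{\omega_1,\dots,\omega_N\}$, and let $e(S)$ be the number of adjacent pairs in $S$.

**Lemma 1.** *There is a family of $e^{o(N)}$ sets $D\subset\mathbb Z^d$ with $|D|\le5N/\delta$, such that for every chain one of them satisfies $e(S)\le e(S\cap D)+\delta qN$.*

*Proof.* Remove from $S$, one at a time, sites with fewer than $\delta q$ remaining neighbors. This destroys at most $\delta qN$ pairs and leaves a core $S^*$. It suffices to find $D\supset S^*$.

Select each core site independently with probability $\epsilon=q^{-1/3}$. Then add every core site with fewer than $\epsilon\delta q/2$ selected neighbors. By Chebyshev's inequality, a given site is added with probability at most $4/(\epsilon\delta q)\le\epsilon$. Some outcome $R$ therefore has $|R|\le2\epsilon N$. Let $D$ consist of $R$ and of all sites with at least $\epsilon\delta q/2$ neighbors in $R$. Then $D\supset S^*$ and $|D|\le|R|(1+2/(\epsilon\delta))\le5N/\delta$.

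It remains to count the sets $R$. Every core site has core neighbors along at least $\delta d$ axes. Making three steps along different axes, we see that each component of $S^*$ has at least $\delta d(\delta d-1)(\delta d-2)/6$ sites. So there are $k=O(N/d^3)$ components.

Mark one site of $R$ in each component. Taken in their order along the chain, the marks are determined by $kd$ coordinate increments whose absolute values sum to at most $N$. This leaves at most $2^{kd}\binom{N+kd}{kd}=e^{o(N)}$ choices for each $k$.

Every core site lies in $R$ or next to it, so inside a component $R$ is connected by jumps of length at most 3. A search starting from the marks thus finds $R$ after at most $2\epsilon N(q+1)^3$ tests, of which at most $2\epsilon N$ are positive. There are $\exp O(\epsilon N\ln d)=e^{o(N)}$ such records. ∎

Fix an integer $K$. By a *line average* we mean a function on $D$ of the form

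$$\phi(y)=\frac1q\sum_a\prod_{i\in J}h_i(y+ia),\qquad \emptyset\ne J\subset\{1,\dots,K\},$$

where each $h_i:\mathbb Z^d\to[-1,1]$ is nonzero on at most $5N/\delta$ sites. Scalar products and norms below are sums over $D$.

**Lemma 2.** *Fix $\zeta>0$. For each $D$ there is a family of $e^{o(N)}$ functions $p:D\to[0,1]$ with the following property. For every $\eta:D\to\{0,1\}$, one of them satisfies $\langle\eta-p,p\rangle=0$ and*

$$|\langle\eta-p,\ c(p)\,\phi\rangle|\le\zeta N\tag{3}$$

*for all line averages $\phi$ and all functions $c:[0,1]\to[-1,1]$.*

*Proof.* We first approximate the line averages. Put $\epsilon=q^{-1/(2K)}$. Independently for all $i$ and $z$, replace $h_i(z)$ by $\epsilon^{-1}\operatorname{sign}h_i(z)$ with probability $\epsilon|h_i(z)|$, and by 0 otherwise. The resulting $\tilde\phi(y)$ has mean $\phi(y)$. Its $q$ terms are independent, so its variance is at most $\epsilon^{-K}/q=q^{-1/2}$.

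By Markov's inequality, some outcome has $\|\tilde\phi-\phi\|_1\le3q^{-1/4}|D|$ and at most $15K\epsilon N/\delta$ nonzero sampled values. Only the at most $Kq|D|$ sites $y+ia$ matter. Hence there are $\exp O(\epsilon N\ln d)$ possible functions $\tilde\phi$.

Put $\kappa=\zeta\delta/15$, and round each $\tilde\phi$ to the nearest point of a fixed finite $\kappa$-net of $[-1,1]$. We obtain a family $\mathcal F$ of $e^{o(N)}$ functions, such that every $\phi$ lies within $\ell^1$-distance $2\kappa|D|$ of some $\bar\phi\in\mathcal F$.

For a partition of $D$, let $p$ be the average of $\eta$ on each class. Then $\langle\eta-p,p\rangle=0$. Start from the trivial partition. Whenever refining it by the level sets of some $\bar\phi\in\mathcal F$ raises $\|p\|_2^2$ by more than $\kappa^2|D|$, do so. This stops after at most $\kappa^{-2}$ steps.

At the end, take any $\bar\phi\in\mathcal F$, and let $p'$ be the average for the partition refined by $\bar\phi$. Since $\|p'-p\|_2^2=\|p'\|_2^2-\|p\|_2^2\le\kappa^2|D|$, we get

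$$|\langle\eta-p,c(p)\bar\phi\rangle|=|\langle p'-p,c(p)\bar\phi\rangle|\le\kappa|D|.$$

The left side of (3) is thus at most $3\kappa|D|\le\zeta N$. Finally, $p$ is specified by boundedly many members of $\mathcal F$ and boundedly many integers not exceeding $|D|$. ∎

We now choose the constants. Put $\lambda=\delta+\max(A-1,0)$ and

$$\pi(\ell)=u\,e^{-(A+\delta)\ell}\quad(1\le\ell\le K),\qquad \pi(\ell)=u\,e^{-\lambda\ell}\quad(\ell>K).$$

The first part sums to at most $e^{-\delta}$. Since $ue^{-\lambda}\le e$, the second sums to at most $e^{1-\delta K}/(1-e^{-\delta})$. We can thus fix $K=K(\delta)$ so that $\sum_\ell\pi(\ell)\le1$. We then take $\zeta=\delta^{K+1}2^{-K-1}$.

Given $\omega$, choose $D$ by Lemma 1, let $\eta$ be the indicator of $S\cap D$, and choose $p$ by Lemma 2. Set $p=0$ outside $D$. We call the monomers in $S\cap D$ *inner*.

Cut the chain at $\omega_0$, at $\omega_N$ and at every $M$-th inner monomer, where $M=\lceil\sqrt d\rceil$. This gives at most $N/M+1$ *pieces*. A *rod* is a maximal straight part of a piece. It is *short* if its length is at most $K$, and *long* otherwise. We do not count the first site of a piece or rod among its monomers.

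The *label* of $\omega$ consists of $D$, $p$, the set of cut points, and $\omega_N$. The cut points other than the two ends form a subset of $D$ of size at most $N/M$. So there are $e^{o(N)}$ labels.

For a fixed label, give each cut point other than $\omega_N$ an independent time $\tau$, uniform in $[0,1]$. In order of time, grow a piece from each of them, rod by rod, until a rod ends at a cut point. A rod starting at $v$ receives length $\ell$ with probability $\pi(\ell)$. If $\ell>K$ or $\tau>1-\delta$, its direction is uniform. Otherwise it receives direction $a$ with probability

$$\frac1{q\Gamma}\prod_{j=1}^\ell g(v+ja),\qquad \Gamma=\frac1q\sum_{a'}\prod_{j=1}^\ell g(v+ja').$$

Here $g(y)=0$ if $y\in D$ is a monomer of an earlier piece, and $g(y)=1/(1-\tau p(y))$ otherwise. The process is abandoned if $\Gamma=0$.

Let $Q(\omega)$ be the probability, given the times, of producing exactly the pieces and rods of $\omega$. Write $\mathbb E$ for the average over the times. Jensen's inequality gives

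$$\sum_{\omega\ \text{with a given label}}\exp\mathbb E\ln Q(\omega)\le1.\tag{4}$$

Suppose that $\omega$ has $r$ rods, with $N_{\rm s}$ monomers in short rods and $N_{\rm l}$ in long ones. Then $t(\omega)\ge r-N/M-1$. Since $w\ge\delta/q$, this gives $w^{t(\omega)}\le w^re^{o(N)}$. Therefore

$$\ln\frac{w^{t(\omega)}}{Q(\omega)}\le(A+\delta)N_{\rm s}+\lambda N_{\rm l}+{\sum}'\Big[\sum_{y\in\text{rod}}\ln(1-\tau p(y))+\ln\Gamma\Big]+o(N),\tag{5}$$

where the primed sum runs over short rods with $\tau\le1-\delta$. Each monomer $y$ of a short rod contributes on average at most $-\psi(p(y))+\delta'$ to the first term in brackets, with $\delta'=\delta(1+\ln(1/\delta))$.

We claim that

$$\mathbb E{\sum}'\ln\Gamma\le\delta N+o(N).\tag{6}$$

We use $\ln\Gamma\le\Gamma-1$ and condition, for each rod, on the time $\tau$ of its piece. Call a direction $a$ *bad* for the rod if the sites $v+a,\dots,v+\ell a$ include an inner monomer of its own piece, or two inner monomers of one piece.

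A piece has at most $M$ inner monomers. So there are at most $MN$ pairs (rod, direction) of the first kind. An ordered pair of inner monomers of one piece fixes $a$ and leaves at most $K$ choices of $v$, so there are at most $KMN$ of the second kind. Bad directions thus contribute at most $\delta^{-K}(K+1)MN/q=o(N)$.

For any other direction, the relevant pieces precede ours independently with probability $\tau$. The mean of $\prod_jg(v+ja)$ is then

$$\prod_{j=1}^\ell\frac{1-\tau\eta(v+ja)}{1-\tau p(v+ja)}=\prod_{j=1}^\ell(1+\xi(v+ja)),\qquad \xi=\frac{\tau(p-\eta)}{1-\tau p}.$$

This product is nonnegative, so for an upper bound we may include it for bad directions too. Let $s_\ell$ be the indicator of the starting points of rods of length $\ell$. We have to bound, for each $\tau\le1-\delta$,

$$\sum_{\ell\le K}\ \sum_{\emptyset\ne J\subset\{1,\dots,\ell\}}\ \frac1q\sum_{v,a}s_\ell(v)\prod_{j\in J}\xi(v+ja).$$

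In each term substitute $y=v+(\max J)a$ and reverse $a$. The term becomes $\delta^{-|J|}\langle p-\eta,c(p)\phi\rangle$. Here $c(p)=\delta\tau/(1-\tau p)$, and $\phi$ is a line average built from $s_\ell$ and $\delta\xi$. There are fewer than $2^{K+1}$ terms, so (3) and the choice of $\zeta$ prove (6).

Next we bound the energy. Let $P$ be the operator which averages over the $q$ neighbors. Both $P\eta$ and $Pp$ are line averages, and $\|P\|\le1$. Hence

$$\langle\eta,P\eta\rangle\le\langle p,Pp\rangle+2\zeta N\le\langle p,p\rangle+2\zeta N=\sum_{y\in S}p(y)+2\zeta N.$$

Since $m(\omega)\le e(S)+q$ and $e(S\cap D)=d\langle\eta,P\eta\rangle$, Lemma 1 gives

$$\beta m(\omega)\le b\sum_{y\in S}p(y)+4b_0\delta N+o(N).\tag{7}$$

Now add (7) to the average of (5), and use (6). A monomer of a short rod contributes at most

$$A+bp(y)-\psi(p(y))+\delta+\delta'\le F+\delta+\delta'.$$

A monomer of a long rod contributes at most $\lambda+b$. This is at most $F+\delta$, because $G(b)\ge b-1$. Thus

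$$\ln W(\omega)-\mathbb E\ln Q(\omega)\le[F+(2+4b_0)\delta+\delta']N+o(N)$$

for every chain. Summing with (4) over all labels proves the upper bound.

### Lower bound

Fix $\rho\in(0,1)$ and put

$$f_0=A+b\rho-\psi(\rho)-(5+2b_0)\delta.$$

We show that $f^-\ge f_0$ for large $d$, uniformly in $b$ and $u$. Together with (2) this suffices, since finitely many values of $\rho$ approximate $G$ uniformly on $[0,b_0]$. We first pack short segments, then link them, and finally form a single chain.

Write $d-1=d_1+d_2$ with $d_2=\lfloor\delta d\rfloor$. Let $\Lambda_i=(\mathbb Z/L\mathbb Z)^{d_i}$ and $V_i=L^{d_i}$. Here $L>2n$ is even, and $n$ is a large constant independent of $d$.

A *segment* $\sigma$ is an oriented self-avoiding path of $n$ sites in $\Lambda_1$. Let $k(\sigma)$ be its number of bends plus one, and let $z$ be the sum of $w^{k(\sigma)}$ over segments starting at a given site. By taking a new axis after every bend we get $z\ge u'(1+u')^{n-2}$, where $u'=2(d_1-n)w\ge(1-2\delta)u$. Put $\nu=wd_2/e$. Using $u/(1+u)\ge\delta/2$ and $d_2/q\ge\delta/3$, we find

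$$\ln(z\nu)\ge n(A-4\delta)+\ln(\delta^3/33).\tag{8}$$

To a packing $\mathcal C$ of disjoint segments we assign the weight

$$\Phi(\mathcal C)=e^{\beta m(\mathcal C)}\prod_{\sigma\in\mathcal C}\nu\,w^{k(\sigma)}e^{-nf_0},$$

where $m(\mathcal C)$ counts its contacts.

We estimate $\Xi=\sum_{\mathcal C}\Phi(\mathcal C)$ by random sequential deposition, as used for hypergraph packings in [16]. Each $\sigma$ is proposed at rate $\mu(\sigma)=w^{k(\sigma)}/(nz)$, and it is accepted if all its sites are vacant. The total rate through one site is 1. The total rate through two given sites is at most $\kappa=n/(2d_1)$. Indeed, these rates sum to $n-1$ over the second site, and every nonzero displacement within a segment has at least $2d_1$ images under the lattice symmetries.

Let $U_J(\tau)$ be the probability that the set $J$ is vacant at time $\tau$. Then

$$U_J'=-\sum_{\sigma\cap J\ne\emptyset}\mu(\sigma)\,U_{J\cup\sigma}.$$

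For $|J|=j$, the segments meeting $J$ exactly once have total rate $j-O(j^2\kappa)$, and the others have total rate $O(j^2\kappa)$. Let $v$ solve $v'=-v^n$ with $v(0)=1$, and put

$$\Delta_j(\tau)=\limsup_{d\to\infty}\ \sup_{L,\,w,\,|J|=j}|U_J(\tau)-v(\tau)^j|.$$

Comparing the equations for $U_J$ and $v^j$ gives $\Delta_j(\tau)\le j\int_0^\tau\Delta_{j+n-1}$. As all $\Delta_j\le1$, iterating $i$ times yields

$$\Delta_j(\tau)\le j(j+n)\cdots(j+(i-1)n)\,\tau^i/i!\,.$$

This tends to zero as $i\to\infty$ if $\tau\le1/(2n)$. Repeating the argument on successive intervals shows that $\Delta_j\equiv0$.

Stop the deposition at the time $\tau^*$ where $v=1-\rho$. Segments are accepted at mean rate $(V_1/n)(v^n+o(1))$, and two neighboring sites end up both occupied with probability $\rho^2+o(1)$.

A history $(\sigma_i,\tau_i)$ of accepted segments has probability density at most $\prod_i\mu(\sigma_i)$. Every packing, with any distinct times, is a possible history. Since $\chi=v^n/\rho$ is a probability density on $[0,\tau^*]$, it follows that

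$$\Xi\ge\mathbb E\Big[\Phi(\mathcal C)\prod_i\frac{\chi(\tau_i)}{\mu(\sigma_i)}\Big],$$

where $\mathbb E$ now refers to the deposition. We apply Jensen's inequality, the bound (8), and the identity $\int_0^{\tau^*}v^n\ln v\,d\tau=-\rho\psi(\rho)$. With $d_1/d\ge1-2\delta$ this gives

$$\frac{\ln\Xi}{V_1}\ge\rho\,[A-4\delta-f_0-\psi(\rho)]+(1-2\delta)b\rho^2-O(1/n)-o(1)\ge\rho\delta-O(1/n)-o(1).$$

There are only $\exp O(V_1n^{-1}\ln n)$ choices for the set $X$ of first sites and the set $Y$ of last sites of the segments. Take first $n$ and then $d$ large. For every $L$, some pair $(X,Y)$ then carries weight at least $e^{\rho\delta V_1/2}$.

To link the segments, put a packing with these $X,Y$ into each copy $\Lambda_1\times\{\mathbf z\}$, $\mathbf z\in\Lambda_2$. Reverse its orientation if $\mathbf z$ is odd. For each $y\in Y$, join the sites $(y,\mathbf z)$ with even $\mathbf z$ to those with odd $\mathbf z$ by a perfect matching which uses only the $d_2$ positive unit steps. For each point of $X$ do the same from odd to even.

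A $k$-regular bipartite graph with $N'$ vertices on each side has at least $k^{N'}N'!/N'^{N'}\ge(k/e)^{N'}$ perfect matchings [17]. The matchings therefore supply a factor $d_2/e$ per segment. After linking, each segment accounts for $k(\sigma)+1$ bends. These two facts produce exactly the factor $\nu w^{k(\sigma)}$ in $\Phi$.

We obtain systems of disjoint oriented cycles on a $(d-1)$-dimensional torus, all with the same number of sites. Their weights $w^te^{\beta m-f_0\cdot\text{sites}}$ sum to at least $\exp(\rho\delta L^{d-1}/2)$.

From now on $d$ is fixed. Every cycle winds around the torus, because it only moves forward in $\Lambda_2$. Deleting the bonds which cross the periodic boundary thus leaves oriented paths in a box. We also drop the contacts across that boundary, fix the sets of first and last sites of the paths, and charge a further $w^2$ per path. All this costs a factor $\exp O(L^{d-2})$. For large $L$ the remaining total weight is at least 1.

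Stack $H$ such systems along the last axis, with alternating orientation, and join their ends by vertical bonds. The factor $w^2$ pays for the new bends. We get a fixed number $k$ of disjoint strands running from bottom to top, with total weight at least 1.

The strands can be joined outside the stack with a number of steps independent of $H$. Order their top ends by decreasing first coordinate. Lead the $i$-th one up by $i$ steps, then along the first axis to the coordinate $L+3(k-i)$, and then up again. These paths are disjoint and finish at mutual distance at least 3. Any prescribed pairs can then be joined, each at its own height. Do the same at the bottom, pairing the ends so as to form one walk, and prolong a free end vertically to reach exactly $N$ steps.

With $H$ as large as possible, the number of added steps is bounded in $N$. So is the number of stacks which give the same walk up to translation. Hence $Z_N\ge\text{const}\cdot e^{f_0N}$ for all large $N$, and Theorem 1 is proved. ∎

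## 3 The $\theta$-collapse line

The function $\psi$ is strictly convex, with $\psi'(0)=1/2$ and $\psi'(1)=\infty$. The maximizer $\rho^*(b)=G'(b)$ is therefore zero for $b\le1/2$. For $b>1/2$ it is the positive root of

$$-\ln(1-\rho)-\rho=b\rho^2.$$

Thus the second branch of (1) has a continuous transition from coil to globule at $T_\theta=2d$, whatever the stiffness.

To see the effect of stiffness we need higher orders. For these we use the Boyle temperature $T_B$, at which the second virial coefficient vanishes. Its limit for long chains is the customary definition of $T_\theta$. Expansions in $1/d$ for flexible chains go back to [18].

Take two independent chains $\omega,\omega'$ of $n$ monomers each, with the weights of section 2. Let $I(y)$ be the number of pairs $(i,j)$ with $\omega_i=\omega'_j+y$. Let $C(y)$ be the number of pairs for which these two sites are adjacent. The second virial coefficient is

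$$B_n=\frac12\sum_y\big\langle\,1-\mathbf 1_{I(y)=0}\;e^{\beta C(y)}\big\rangle.$$

We measure stiffness by $s=1/(1+u)$, which is the probability of a straight joint as $d\to\infty$.

**Theorem 2.** *Fix $n\ge2$, $u>0$ and $b_0>1/2$. For large $d$, $B_n$ has a zero in $0<\beta\le b_0/d$, and every such zero satisfies*

$$T_B=2d-\frac32+\frac2{n^2}+\frac{c_n(s)}{2d}+O(d^{-2}).\tag{9}$$

*As $n\to\infty$, $c_n(s)$ converges to*

$$c(s)=\frac{47}{12}+2(1-s)+\frac2{1-s^2}-\frac{16}{1+s}+\frac6{(1+s)^2},\tag{10}$$

*and $c'(s)\ge1/2$ for $0\le s<1$.*

Of two given values of $s$, the larger therefore has the higher Boyle temperature, for all large $n$ and all $d\ge d_0(n)$.

*Proof.* Put $\gamma=e^\beta-1=O(1/d)$. Since $\sum_yI=n^2$ and $\sum_yC=qn^2$, expanding $(1+\gamma)^C$ gives

$$2B_n=n^2-R_1-\gamma(qn^2-R_2)-\gamma^2R_3+O(\gamma^3R_3),\tag{11}$$

where

$$R_1=\Big\langle\sum_y(I-1)_+\Big\rangle,\qquad R_2=\Big\langle\sum_{y:\,I\ge1}C\Big\rangle,\qquad R_3=\Big\langle\sum_{y:\,I=0}\binom C2\Big\rangle.$$

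In this section a rod is a maximal straight part of a chain or subchain. The number of *coincidences* is the number of rods in both chains minus the number of axes which they use. A pattern with $k$ rods in total and $j$ coincidences has $q^{k-j}(1+O(1/d))$ realizations. Moreover $w=u/q$, and $e^{\beta m}=1+O(1/d)$.

It follows that $j$ coincidences have probability $O(d^{-j})$. Up to a factor $1+O(1/d)$, joints are independently straight with probability $s$, and each prescribed coincidence of directions costs $1/q$. With at most one coincidence per chain, self-avoidance is automatic.

For fixed $n$, each coefficient below is a finite sum over positions and rod lengths. After division by $n^2$ it converges, as $n\to\infty$, to the corresponding geometric series. We record only these limits.

*The term $R_1$.* List the common sites in their order along $\omega$. Then $(I-1)_+$ is the number of consecutive pairs in this list. By symmetry, the pairs joined by a common bond contribute exactly $(n-1)^2/d$.

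Any other pair is joined by two different subchains with equal displacements. Every axis used by them must occur at least twice. So at least two coincidences are needed, and exactly two occur only for the following shapes.

- Two opposite L-shapes form a rectangle with sides $\ell,\ell'$. Counting both orientations of $\omega'$, this gives $\frac{2n^2}{q^2}\sum_{\ell,\ell'}[(1-s)s^{\ell+\ell'-2}]^2=\frac{2n^2}{q^2(1+s)^2}$.
- A U-shape in one chain is closed by a straight part of the other. The sum over lengths is the same, and there are two choices of chain.

Hence

$$R_1=\frac{2(n-1)^2}q+\frac{n^2r_1}{q^2}+O(d^{-3}),\qquad r_1\to\frac6{(1+s)^2}.$$

*The term $R_2$.* Write $R_2=\langle\sum IC\rangle-\langle\sum(I-1)_+C\rangle$. The first sum counts quadruples for which $(\omega_i-\omega_{i'})-(\omega'_j-\omega'_{j'})$ is a unit vector. Those consisting of one bond and one site give $4n(n-1)$. All others need a coincidence. With exactly one, the two subchains have at most three rods in total, and the possibilities are these.

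| Subchains | Contribution, in units of $n^2/q$ |
|---|---|
| a U-shape with legs $\ell,1,\ell$, and a single site | $4\sum_\ell(1-s)^2s^{2\ell-2}=4(1-s)/(1+s)$ |
| parallel rods of lengths $\ell$ and $\ell+1$ | $8\sum_\ell s^{2\ell-1}=8s/(1-s^2)$ |
| an L-shape with legs $\ell,1$, and a rod parallel and equal to the leg $\ell$ | $16\sum_\ell(1-s)s^{2\ell-2}=16/(1+s)$ |

The prefactors count the choice of chain, the directions of traversal and, in the last line, the order of the legs.

At order $1/d$, the second sum comes from collinear overlaps. The mean number of overlaps with exactly $\ell$ bonds is $(2n^2/q)(1-s^2)^2s^{2\ell-2}$. Away from the chain ends they have $I-1=\ell$ and $C=2\ell+4$. In the same units they contribute $4(1+s^2)/(1-s^2)+8$. Subtracting, we obtain

$$R_2=4n(n-1)+\frac{n^2r_2}q+O(d^{-2}),\qquad r_2\to\frac{16}{1+s}-8.$$

*The term $R_3$.* Here we count pairs of contacts between disjoint chains. The two differences $\omega_i-\omega'_j$ involved are either at distance 2 or equal.

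In the first case there are at most two choices of $y$, so only chains without coincidences contribute at order 1. One monomer must then occupy the fourth corner of the plaquette spanned by a bend of the other chain. This gives $2(1-s)n^2$.

In the second case there are $q-O(1)$ choices of $y$, which compensate for one coincidence. The contacts are then rungs between two parallel rods. This gives $2n^2\sum_\ell s^{2\ell-2}$. Hence

$$R_3=n^2r_3+O(1/d),\qquad r_3\to2(1-s)+\frac2{1-s^2}.$$

By (11), $2B_n/n^2=1-q\gamma+O(1/d)$, so a zero exists. Solving (11) order by order shows that every zero has $\gamma=q^{-1}+g_2q^{-2}+g_3q^{-3}+O(q^{-4})$, with

$$g_2=2-2/n^2,\qquad g_3=4(1-1/n)g_2-r_1+r_2-r_3.$$

Substituting in $T=1/\ln(1+\gamma)$ gives (9), with $c_n=(g_2-\frac12)^2+g_2-\frac13-g_3$. Its limit is (10). Finally, with $r=1/(1+s)\in[\frac12,1]$,

$$c'(s)=16r^2-12r^3-2+\frac{4s}{(1-s^2)^2}\ge\frac12,$$

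because $16r^2-12r^3\ge5/2$ on this interval. ∎

Among the terms of (10), $2/(1-s^2)$ is the only one which is unbounded. It comes from stretches where the two chains run side by side, which is the mechanism suggested in [3]. Such ladders do not exist on a tree, so it is natural that the Bethe approximation misses them.

## 4 The freezing transition

The two branches of (1) cross when $\ln(1+u)=b-G(b)$. The right side has derivative $1-\rho^*(b)>0$. It equals $b$ for $b\le1/2$, and it tends to $\psi(1)=1$ as $b\to\infty$. The freezing line is therefore the increasing curve

$$u_F(b)=e^{\,b-G(b)}-1,\tag{12}$$

and the chain is frozen for $u<u_F(b)$. There are three regimes.

1. For $u\ge e-1$ the chain collapses at $b=1/2$ and remains molten for all $b$.
2. For $\sqrt e-1<u<e-1$ it collapses at $b=1/2$ and freezes at a larger value of $b$.
3. For $u<\sqrt e-1$ it freezes directly from the coil, at $b=\ln(1+u)<1/2$.

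The phases are distinguished by two of the observables used in [3], namely the number of contacts and the fraction $f_s$ of straight joints.

**Corollary.** *Fix $b,u>0$ with $u\ne u_F(b)$. As first $N$ and then $d$ tend to infinity, the pair $(m/(dN),\,f_s)$ converges in probability to $(\rho^*(b),\,1/(1+u))$ if $u>u_F(b)$, and to $(1,1)$ if $u<u_F(b)$.*

*Proof.* Off the freezing line $F$ is differentiable. For $\epsilon,h>0$,

$$\text{Prob}\{m/(dN)\ge\partial_bF+\epsilon\}\le e^{-hN(\partial_bF+\epsilon)}\,Z_N(b+h)/Z_N(b).$$

Take $h$ small and then $d$ large. By Theorem 1 the right side decays exponentially in $N$. The opposite tail is treated with $b-h$. The same argument in the variable $\ln u$ shows that $t/N$ concentrates at $u\,\partial_uF$. ∎

Both quantities thus jump at every point of the freezing line. In the original variables this line reads

$$x=T_F\,\ln\frac{2d}{u_F(d/T_F)}.$$

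The right side increases with $T_F$ and is finite for every $T_F$. So in the limiting diagram $T_F$ increases without bound as a function of $x$. It reaches the $\theta$-line at the triple point

$$T_{\rm triple}=2d,\qquad x_{\rm triple}=2d\,\ln\frac{2d}{\sqrt e-1}.\tag{13}$$

At the other end of the line, $T_F/x$ tends to $1/\ln(2d/(e-1))$.

We can now see why the theory of [1] has no triple point. For large $d$ it agrees with (1), except that $\ln(2+u)$ stands in place of $\ln(1+u)$. Since $\ln2>1/2$, the crystal can then never win at $b\le1/2$. By Theorem 1, that theory is not the high-dimensional limit of the model.

## 5 Discussion

Each of the three features which Bastolla and Grassberger observed now has a rigorous counterpart in high dimensions:

1. The Boyle temperature increases with stiffness, by the amount given in (9) and (10).
2. The limiting freezing line (12) is first order, and along it $T_F$ grows without bound.
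3. There is a triple point (13), beyond which no globule intervenes between coil and crystal.

Setting $d=3$ in the limiting formulas gives $x_{\rm triple}\approx13.3$, and $T_F/x\approx0.80$ at small $x$. The simulations gave $x_{\rm triple}\approx13$, and the two earlier estimates of the slope quoted in [3] are $0.66$ and $0.82$. This agreement is partly accidental, since corrections in $1/d$ are not small. The leading value $T_\theta=6$, for instance, is clearly too high.

Several things are not proved here. Theorem 1 locates the transitions within windows which shrink as $d\to\infty$. It does not show that the free energy is singular at any fixed $d$, and in particular not for $d=3$. In Theorem 2 the dimension tends to infinity before the chain length, and we have not exchanged these limits.

Finally, we have shown that the frozen chain is dense and almost free of bends, but not that it selects one global axis. Energy alone cannot decide this. On the cubic lattice, a stack of planes filled with straight lines has the same bulk energy whichever direction is chosen in each plane. The selection of a parallel bundle must therefore be entropic, and it lies beyond the accuracy of Theorem 1.
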